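\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\Large\bf The Hele-Shaw limit with surface tension\\ for models of tumor growth with cell adhesion}
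\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical free boundary models of tumor growth include surface tension, which represents cell adhesion. The stiff pressure limit of Perthame, Quir\'os and V\'azquez derives a free boundary model from an equation for the cell density, but without this term. For density models with adhesion, the known proofs of convergence to the Hele-Shaw flow with surface tension assume that no interfacial energy is lost in the limit.

We remove this assumption for as long as the limit flow is smooth. On the torus, in any dimension, every energy-dissipating weak solution with well-prepared data converges at an algebraic rate, together with its velocity, pressure and energy. The result covers porous medium repulsion with short-range adhesion, uniformly in the exponent up to hard congestion, and the Cahn--Hilliard equation with degenerate linear mobility.

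The proof is a relative energy argument. Its main ingredients are a coercivity estimate modulo a weak norm, a bound for the pressure outside the tumor, and an estimate for the defect of equipartition which is almost linear in the energy excess. We treat pressure-limited growth first and then include a nutrient.
\end{abstract}

\section{Motivation and adhesion models}

A solid tumor can be described by a cell density or by a moving domain. Perthame, Quir\'os and V\'azquez \cite{PQV} connected the two descriptions. They started from
\begin{equation}\label{model}
\partial_t\vr+\dv(\vr v)=\vr\,\Phi(p),\qquad v=-\nabla p,
\end{equation}
with $p=\frac m{m-1}\vr^{m-1}$, and obtained as $m\to\infty$ a Hele-Shaw problem in which the pressure vanishes on the free boundary. They pointed out that surface tension lay outside their analysis. However, in the models of Greenspan \cite{Gr}, Byrne and Chaplain \cite{BC}, and Friedman and Reitich \cite{FR}, the boundary pressure is proportional to the curvature. The mechanical version of these models is
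\begin{equation}\label{HS}
-\Delta\bar p=\Phi(\bar p)\ \text{ in }\Omega(t),\qquad
\bar p=\sigma H,\quad V=-\partial_n\bar p\ \text{ on }\Gamma(t)=\partial\Omega(t).
\end{equation}
Here $\sigma>0$, $n$ is the outer normal, $V$ the normal velocity, and $H$ the sum of the principal curvatures, positive for a ball.

Our purpose is to derive \eqref{HS} from \eqref{model} when the pressure law accounts for adhesion over a short distance $\e$. We consider two standard laws. The first combines the repulsion of \cite{PQV} with a nonlocal attraction:
\begin{equation}\tag{A}\label{A}
\e p=\frac{m}{2(m-1)}\vr^{m-1}+a-\phi,\qquad \phi-\e^2\Delta\phi=\vr,\qquad a=\frac{m-2}{2(m-1)},
\end{equation}
with $m>2$. The constants are chosen so that tissue of density $1$ and pressure $0$ is in equilibrium with vacuum. We include hard congestion, $m=\infty$. Then $a=1/2$ and the first equation is replaced by
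$$
\e p=\Pi+a-\phi,\qquad \vr\le1,\quad \Pi\ge0,\quad \Pi(1-\vr)=0 .
$$
The second law is local, and turns \eqref{model} into a degenerate Cahn--Hilliard equation:
\begin{equation}\tag{CH}\label{CH}
\e p=W'(\vr)-\e^2\Delta\vr,\qquad W(\vr)=\tfrac12\vr^2(1-\vr)^2 .
\end{equation}

The theory without adhesion is by now detailed. It includes the velocity law \cite{KP,MPQ}, the complementarity formula with nutrients \cite{DP,GKM}, and the convergence and geometry of the free boundaries \cite{CKM,TZ}. Less is known with adhesion, where the comparison principle is lost. For $\Phi=0$, Glasner \cite{Gl} derived \eqref{HS} formally from \eqref{CH}. Rigorous limits are due to Kroemer and Laux \cite{KL} for \eqref{CH}, to Kim, Mellet and Wu \cite{KMW} for \eqref{A} with $m=\infty$, and to Mellet \cite{Me} for finite $m$. These three theorems are conditional. As in \cite{LS}, they \emph{assume} that the time-integrated energy converges to the corresponding multiple of the time-integrated perimeter. For tissue growth, \cite{EPP} studies a related incompressible limit at fixed interface width, and \cite{EPS} finds the pressure jump for radial steady states. For constant mobility, the Cahn--Hilliard equation converges to the Mullins--Sekerka flow \cite{ABC}. That proof linearizes around a high order approximate solution, and does not apply directly to a mobility that vanishes in one phase.

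We prove that convergence of the energy need only be assumed at the initial time. It then persists on every time interval on which \eqref{HS} has a smooth solution. As far as we know, this is the first unconditional derivation of \eqref{HS} from either law for general shapes, even when $\Phi=0$. We work on a torus, so contact angles are not considered. We make no claim after the first singularity of \eqref{HS}, and we do not expect our rate to be optimal.

Two ideas are borrowed. The excess with which we measure the distance to $\Gamma(t)$ is that of Fischer, Laux and Simon \cite{FLS}; see also \cite{FH}, and \cite{FHLS} for weak--strong uniqueness of the planar Mullins--Sekerka flow. The cancellation in its evolution is that of the relative energy for Wasserstein gradient flows \cite{LT}. Three difficulties remain. The relative energy is not positive. The dissipation does not control the pressure in droplets detached from the tumor. Finally, the flow stretches the transition layer in the normal direction, which produces a term whose natural bound is only the square root of the excess. This last term is a known obstacle for diffuse interfaces carried by a fluid \cite{AFM}.

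\medskip\noindent\textit{Organization of the paper. }
Section~\ref{sec:mech} states the results for the mechanical model and reduces them to three estimates, one for each of these difficulties. They are proved in Sections~\ref{sec:coer}, \ref{sec:equi} and~\ref{sec:out}. Nutrients are added in Section~\ref{sec:nut}. An appendix discusses admissible data and an example.

\medskip\noindent\textit{Some notations. }
We denote by $\T$, $N\ge2$, a flat torus of any size, and $Q_T=\T\times(0,T)$. Integrals without a domain are over $\T$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|_*$ for the norm of $H^{-N-2}(\T)$, and $|\Gamma|$ for the area of $\Gamma$.

\section{Purely mechanical model}\label{sec:mech}

We assume that $\Phi:\mathbb R\to\mathbb R$ is smooth, nonincreasing, and bounded with all its derivatives. The case $\Phi=0$ is allowed. In \eqref{A} we fix $m_0>2$ and take $m\in[m_0,\infty]$.

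\subsection{Main results}

\noindent\textsc{Energy and surface tension. }
For \eqref{A} let $f(\vr)=\vr^m/(2(m-1))$. If $m=\infty$, let $f=0$ on $[0,1]$ and $f=\infty$ beyond. Following \cite{KMW,Me}, set
$$
W(\vr)=f(\vr)-\tfrac12\vr^2+a\vr,\qquad U=W(\vr)+\tfrac12(\vr-\phi)^2,\qquad g(\phi)=\min_{\vr\ge0}U .
$$
For \eqref{CH} set $\phi=\vr$, $U=g=W$ and $a=1/2$. In both cases $\phi\ge0$, and $p$ is the first variation of
$$
E(\vr)=\int e,\qquad e=\frac\e2|\nabla\phi|^2+\frac U\e .
$$
Let $\omega=\sqrt{2g}$ on $[0,1]$ and $\omega=0$ on $[1,\infty)$. The surface tension of the law is $\sigma_*=\int_0^1\omega$. It equals $1/6$ for \eqref{CH}, and $1/4$ for \eqref{A} with $m=\infty$.

\head{Solutions}
A \emph{weak solution} with initial datum $\vr^0$ is a triple $(\vr,p,v)$, with $\vr\ge0$ and $p$ given by the pressure law, such that:
\begin{itemize}
\item[(i)] $E(\vr(\cdot))\in L^\infty(0,T)$, both $\vr|v|^2$ and $\vr p$ are in $L^1(Q_T)$, and the first equation in \eqref{model} holds in distributions with $\vr(0)=\vr^0$;
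\item[(ii)] for a.e.\ $t$, Darcy's law holds in distributions in the form
$$
\begin{array}{ll}
\e\vr v=\vr\nabla\phi-\nabla\Pi&\text{for \eqref{A}, where }\Pi=\vr^m/2\text{ if }m<\infty,\\[3pt]
\vr v=p\nabla\vr-\nabla(\vr p)\quad&\text{for \eqref{CH}, where }\vr(t)\in H^2\cap L^6;
\end{array}
$$
\item[(iii)] for a.e.\ $t$,
\begin{equation}\label{EI}
E(\vr(t))+\int_0^t\!\!\int\vr|v|^2\le E(\vr^0)+\int_0^t\!\!\int\vr p\,\Phi(p).
\end{equation}
\end{itemize}
Existence is discussed in the Appendix. Uniqueness is not needed.

A \emph{smooth solution} of \eqref{HS} on $[0,T]$ consists of open sets $\Omega(t)\subset\T$, whose boundaries form a smooth family of nonempty embedded hypersurfaces, and a pressure $\bar p$ which is smooth up to the boundary. Neither $\Omega(t)$ nor its complement has to be connected. For the local theory when $\Phi=0$ see \cite{ES}. We extend $\bar p$ smoothly to $\T\times[0,T]$ and put $\bar v=-\nabla\bar p$ and $\chi(t)=\one_{\Omega(t)}$.

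\head{Free boundary limit}
The error in the data is measured by
$$
\eta=\e_*+\|\vr^0-\chi(0)\|_1+\big(E(\vr^0)-\sigma|\Gamma(0)|\big)_+,\qquad \e_*=\sqrt\e+|\sigma_*-\sigma| .
$$

\begin{theorem}\label{th:main}
Let $(\Omega,\bar p)$ be a smooth solution of \eqref{HS} on $[0,T]$. There are $C,\theta,\eta_0>0$, depending only on this solution, $\Phi$ and $m_0$, such that every weak solution for \eqref{A} or \eqref{CH} with $\eta\le\eta_0$ satisfies
\begin{equation}\label{main}
\operatorname*{ess\,sup}_{0<t<T}\Big(\|\vr(t)-\chi(t)\|_1+\big|E(\vr(t))-\sigma|\Gamma(t)|\big|\Big)
+\iint_{Q_T}\vr|v-\bar v|^2\le C\eta^\theta ,
\end{equation}
\begin{equation}\label{mainp}
\int_0^T\|\vr p-\chi\bar p\|_{(C^2(\T))'}\,dt\le C\eta^\theta .
\end{equation}
\end{theorem}

If $\sigma=\sigma_*$, every smooth $\Omega(0)$ admits data with $\eta\le C\sqrt\e$. Since the constants do not depend on $m$, we can also take the stiff limit of \cite{PQV} at the same time. In that case a patch is already well prepared. Both facts are checked in Subsection~\ref{app:data}.

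\begin{corollary}\label{cor}
Let $(\Omega,\bar p)$ be a smooth solution of \eqref{HS} on $[0,T]$ with $\sigma=1/4$. For weak solutions for \eqref{A} with $\vr^0=\one_{\Omega(0)}$, the left hand sides of \eqref{main} and \eqref{mainp} tend to zero as $\e\to0$ and $m\to\infty$, with no relation between the two parameters.
\end{corollary}

\subsection{The excess and three estimates}

From now on $C$ and $c_0$ denote positive constants with the dependence stated in Theorem~\ref{th:main}. In particular they are uniform in $\e$, $m$ and $t$.

\head{Bounds for the potentials}
For \eqref{A} we have $W=\frac\vr2\big(\frac{\vr^{m-1}-1}{m-1}-(\vr-1)\big)$. This increases with $m$, because $(x^k-1)/k$ increases with $k$. For $m=m_0$ the bracket is convex, with a nondegenerate minimum equal to $0$ at $\vr=1$. Hence
\begin{equation}\label{W}
W\ge c_0\operatorname{dist}(\vr,\{0,1\})^2,\qquad W\ge c_0\vr\ \text{ on }[0,\tfrac12],\qquad \vr^{m_0}\le C(1+W).
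\end{equation}
Moreover $\sqrt{2g}$ is an infimum of $1$-Lipschitz functions. So, for both laws,
\begin{equation}\label{g}
g\ge c_0\operatorname{dist}(\phi,\{0,1\})^2,\qquad \omega(0)=\omega(1)=0,\qquad |\omega'|\le1 .
\end{equation}
We abbreviate $\omega=\omega(\phi)$ and introduce the phase indicator $u=\sigma_*^{-1}\int_0^\phi\omega\in[0,1]$. By \eqref{g},
\begin{equation}\label{u}
|\vr-u|+u(1-u)\le C\sqrt U .
\end{equation}

\head{The excess}
Let $d$ be the signed distance to $\Gamma(t)$, positive in $\Omega(t)$. Fix a small $\ell_0>0$ such that $d$ is smooth on $\{|d|\le2\ell_0\}$. Let $\xi=\vartheta(d)\nabla d$, where $\vartheta\ge0$ is smooth and supported in $(-\ell_0,\ell_0)$, with $\vartheta(0)=1$ and $1-|\xi|\ge c_0d^2$. Put
$$
r=\e\nabla\phi-\omega\xi,\qquad y=\e\,\xi\cdot\nabla\phi-\omega=\xi\cdot r-(1-|\xi|^2)\omega .
$$
The excess density is
\begin{equation}\label{mu}
\mu=e-\sigma_*\xi\cdot\nabla u=\frac1{2\e}\Big(|r|^2+(1-|\xi|^2)\omega^2+(2U-\omega^2)\Big).
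\end{equation}
The three terms are nonnegative. Since also $e\ge\sigma_*|\nabla u|$, we have
\begin{equation}\label{mu2}
|r|^2+y^2+(U-g)\le C\e\mu,\qquad d^2e\le C\mu,\qquad |\nabla u|-\xi\cdot\nabla u\le C\mu .
\end{equation}
We will use the nonnegative quantities
$$
\cX=\int\mu,\quad \cB=\int|u-\chi||d|,\quad \cD=\int\vr|v-\bar v|^2,\quad
\cG=-\int\vr(p-\bar p)\big(\Phi(p)-\Phi(\bar p)\big).
$$
Integration by parts gives
\begin{equation}\label{EX}
E=\cX-\sigma_*\int u\dv\xi\le\cX+C,\qquad |\Gamma|=-\int\chi\dv\xi .
\end{equation}

We discard the null set of times at which (ii) fails or one of the integrals in (i) is infinite. For a small constant $\delta_0$, we call a time \emph{$\delta$-close} if
$$
\cX+\cB+\e_*\le\delta\le\delta_0 .
$$
At such a time $\e\le\delta^2$, $E\le C$ and $\int U\le C\e$. Therefore
\begin{equation}\label{close}
\|\vr-u\|_2\le C\delta,\qquad \|u-\chi\|_1\le C\sqrt\delta,\qquad \int\vr|v|^2\le C(1+\cD),
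\end{equation}
where the second bound follows by splitting at $|d|=\sqrt\delta$. Our errors will be bounded by
$$
\cR=\delta L+\sqrt{\delta\cD}+\e\cD,\qquad L=\log(1/\delta).
$$

\head{Force balance}
Let $\mathbf S=eI-\e\nabla\phi\otimes\nabla\phi$, so that $|\mathbf S|\le Ce$. Darcy's law gives
\begin{equation}\label{force}
\nabla(\vr p)=\dv\mathbf S-\vr v .
\end{equation}
Indeed, $\dv\mathbf S=\nabla U/\e-\e\Delta\phi\,\nabla\phi$. For \eqref{CH} this equals $p\nabla\vr$. For \eqref{A} one uses $\e\vr p-U=\Pi-\phi^2/2$ and the equation for $\phi$. We may test \eqref{force} with any Lipschitz vector field.

\head{The three estimates}
The first one concerns the geometry only.

\begin{lemma}\label{le:coer}
For every $\lambda>0$ there is $C_\lambda$ such that, for all $t\in[0,T]$ and all $u\in W^{1,1}(\T;[0,1])$,
$$
\int|u-\chi||d|\le\lambda\int\big(|\nabla u|-\xi\cdot\nabla u\big)+C_\lambda\Big(\|u-\chi\|_*^2+\int u(1-u)\Big).
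$$
\end{lemma}

\begin{lemma}\label{le:equi}
At a $\delta$-close time, $\big|\frac1\e\int\alpha\,\omega y\big|\le C\|\alpha\|_{C^1}\cR$ for all $\alpha\in C^1(\T)$.
\end{lemma}

\begin{lemma}\label{le:out}
At a $\delta$-close time, $\big|\int\vr(p-\bar p)h\big|\le C\|h\|_{C^{1,1}}\cR$ for all $h\in C^{1,1}(\T)$ which vanish in $\Omega(t)$.
\end{lemma}

\noindent\emph{Remark. } The function $y$ measures the failure of equipartition between the two terms of $e$. The Cauchy--Schwarz inequality would give only $C\sqrt\delta$ in Lemma~\ref{le:equi}, which is too weak for a Gronwall argument.

\subsection{Relative energy and proof of convergence}\label{sec:proof}

We prove Theorem~\ref{th:main} assuming the three lemmas.

\head{Linearization of the stress}
For a vector field $b$, set
\begin{equation}\label{V}
\cV(b):=\int\mathbf S:\nabla b-\int\vr\dv(\bar pb)=\int\vr(p-\bar p)\dv b-\int\vr(v-\bar v)\cdot b ,
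\end{equation}
where the equality is \eqref{force}. Let $A$ be the symmetric part of $\nabla b$, and
$$
X_b=(\dv b+A\xi\cdot\xi)\xi-2A\xi,\qquad \cL b=-\dv(\sigma X_b+\bar pb).
$$
Substituting $\e\nabla\phi=r+\omega\xi$ and using $\sigma_*\nabla u=\omega\nabla\phi$, we find
$$
\mathbf S:\nabla b=\sigma_*X_b\cdot\nabla u+\mu\dv b-\frac1\e Ar\cdot r-\frac1\e(A\xi\cdot\xi)\,\omega y .
$$
On $\Gamma$ we have $\xi=-n$ and $X_b\cdot\xi=\dv_\Gamma b$. Thus $\int\chi\cL b=\int_\Gamma(\sigma H-\bar p)\,b\cdot n=0$. Lemma~\ref{le:equi}, \eqref{mu2} and \eqref{close} now show that at a $\delta$-close time
\begin{equation}\label{lin}
\Big|\cV(b)-\int(u-\chi)\cL b\Big|\le C\|b\|_{C^2}\cR .
\end{equation}

We claim that
\begin{equation}\label{cancel}
\cL\bar v=\partial_t\bar p\qquad\text{on }\Gamma(t).
\end{equation}
The fields $\xi$ and $\nabla d$ agree to first order on $\Gamma$, so we may compute with $\xi=\nabla d$. Let $\beta=b\cdot\xi$ and $\nabla^\tau=\nabla-\xi(\xi\cdot\nabla)$. Then $2A\xi=(\xi\cdot\nabla)b+\nabla\beta-(b\cdot\nabla)\xi$ and $A\xi\cdot\xi=\xi\cdot\nabla\beta$. Hence
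$$
(X_b)_i=\sum_j\partial_j(b_j\xi_i-\xi_jb_i)+b_i\Delta d-(\nabla^\tau\beta)_i .
$$
The first term is divergence free. The function $k=\sigma\Delta d+\bar p$ vanishes on $\Gamma$, and so
$$
\cL b=-b\cdot\nabla k+\sigma\Delta_\Gamma\beta\qquad\text{on }\Gamma.
$$
Take $b=\bar v$, which transports $\Gamma$. On $\Gamma$ we then have $-\bar v\cdot\nabla k=\partial_tk$ and $\partial_td=-\beta$. Since $\partial_td$ is constant along normal lines, $\Delta\partial_td=-\Delta_\Gamma\beta$ there. This proves \eqref{cancel}.

\head{The relative energy}
Define
$$
\cF=\Big(E(\vr)-\int\vr\bar p\Big)-\Big(\sigma|\Gamma|-\int\chi\bar p\Big).
$$
By \eqref{EX},
$$
\cF=\cX-\int(u-\chi)(\sigma\dv\xi+\bar p)-\int(\vr-u)\bar p-(\sigma_*-\sigma)\int u\dv\xi .
$$
We have $|\sigma\dv\xi+\bar p|\le C|d|$ and $\int U\le C\e(1+\cX)$. With \eqref{u}, this gives $\cF\ge\cX-C\cB-C\e_*(1+\cX)$. For the same reasons Lemma~\ref{le:coer} gives
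$$
\cB\le C\lambda\cX+C_\lambda\big(\|\vr-\chi\|_*^2+\e_*(1+\cX)\big).
$$
Choose $\lambda$ small, then $\eta_0$ small and a constant $\Lambda$ large. For every density of finite energy we obtain
\begin{equation}\label{coer}
\cH:=\cF+\Lambda\big(\|\vr-\chi\|_*^2+\e_*\big)\ge\tfrac12\big(\cX+\cB+\|\vr-\chi\|_*^2+\e_*\big).
\end{equation}
The definition of $\cF$ shows that $\cH(0)\le C\eta$.

\head{Evolution}
Since $\bar p=\sigma H$ on $\Gamma$, the derivative of $\sigma|\Gamma|-\int\chi\bar p$ is $-\int\chi\partial_t\bar p$. We test the equation for $\vr$ with $\bar p$ and use \eqref{EI}. For a.e.\ $t$ this gives $\cF(t)\le\cF(0)+\int_0^t\cQ_0$, where
$$
\cQ_0=-\int\vr v\cdot(v-\bar v)+\int\vr(p-\bar p)\Phi(p)-\int(\vr-\chi)\partial_t\bar p .
$$
By \eqref{V} with $b=\bar v$,
\begin{equation}\label{Q0}
\cQ_0=-\cD-\cG+\Big[\cV(\bar v)-\int(\vr-\chi)\partial_t\bar p\Big]+\int\vr(p-\bar p)\big(\Phi(\bar p)+\Delta\bar p\big).
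\end{equation}
Consider a $\delta$-close time. By \eqref{cancel}, $|\cL\bar v-\partial_t\bar p|\le C|d|$, so \eqref{lin} and \eqref{close} bound the bracket by $C\cR$. Lemma~\ref{le:out} applies to the last term. Therefore
\begin{equation}\label{Q0b}
\cQ_0\le-\cD-\cG+C\cR .
\end{equation}

For the weak norm we use $\partial_t\chi+\dv(\chi\bar v)=\chi\Phi(\bar p)$, which gives
$$
\partial_t(\vr-\chi)=-\dv\big(\vr(v-\bar v)+(\vr-\chi)\bar v\big)+\vr\big(\Phi(p)-\Phi(\bar p)\big)+(\vr-\chi)\Phi(\bar p).
$$
In particular $\vr-\chi\in W^{1,1}(0,T;H^{-N-2})$. As $\Phi$ is Lipschitz and monotone, $\int\vr|\Phi(p)-\Phi(\bar p)|^2\le C\cG$. Hence, at a $\delta$-close time,
\begin{equation}\label{weak}
\|\partial_t(\vr-\chi)\|_*\le C\big(\sqrt\cD+\sqrt\cG+\sqrt\delta\big).
\end{equation}

\head{Conclusion}
The function $\cQ=\cQ_0+\frac12\cD+\Lambda\frac d{dt}\|\vr-\chi\|_*^2$ is integrable on $(0,T)$. Set
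$$
\delta(t)=2\cH(0)+2\int_0^t\cQ_+ .
$$
This function is positive, nondecreasing and absolutely continuous, and $2\cH(t)+\int_0^t\cD\le\delta(t)$ for a.e.\ $t$. By \eqref{coer}, almost every $t$ with $\delta(t)\le\delta_0$ is $\delta(t)$-close and satisfies $\|\vr-\chi\|_*^2\le\delta(t)$. At these times \eqref{Q0b}, \eqref{weak} and Young's inequality give
$$
\cQ\le-\tfrac12\cD-\cG+C\big(\delta L+\sqrt{\delta\cD}+\sqrt{\delta\cG}+\e\cD\big)\le C\delta L ,
$$
because $\e$ is small. So $\delta'\le C\delta\log(1/\delta)$ as long as $\delta\le\delta_0$. If $\eta_0$ is small, it follows that
$$
\delta(t)\le\delta(0)^{\exp(-CT)}<\delta_0\qquad\text{on }[0,T].
$$
Together with \eqref{EX} and \eqref{close}, this proves \eqref{main} with $\theta=\frac12\exp(-CT)$.

\head{The pressure}
Fix $\nu\in(0,1)$ and let $\gamma\in C^{1,\nu}(\T)$. Choose a bump function $\varphi_0$ of integral one, supported outside $\Omega(t)$, with bounds uniform in $t$. Put $b_\gamma=\nabla\Delta^{-1}(\gamma-\varphi_0\int\gamma)$. Schauder's estimate gives $\|b_\gamma\|_{C^2}\le C_\nu\|\gamma\|_{C^{1,\nu}}$. We apply \eqref{V} and \eqref{lin} to $b_\gamma$, and Lemma~\ref{le:out} to $\varphi_0$. At a $\delta$-close time,
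\begin{equation}\label{press}
\Big|\int\vr(p-\bar p)\gamma-\int(u-\chi)\cL b_\gamma-\int\vr(v-\bar v)\cdot b_\gamma\Big|\le C_\nu\|\gamma\|_{C^{1,\nu}}\cR .
\end{equation}
Thus $\|\vr p-\chi\bar p\|_{(C^2)'}\le C(\sqrt\delta+\sqrt\cD+\e\cD)$. Integration in time gives \eqref{mainp}.\qed

\section{Coercivity modulo a weak norm}\label{sec:coer}

We prove Lemma~\ref{le:coer}. Near $\Gamma$, the left hand side behaves like the squared $L^2$ norm of a height function, and the first integral on the right like its Dirichlet energy. We make this precise without assuming that the level sets of $u$ are graphs. Write
$$
\cT=\int\big(|\nabla u|-\xi\cdot\nabla u\big),\qquad \mathcal W=\|u-\chi\|_*^2+\int u(1-u),
$$
and let $0<\ell<\ell_0/2$. All geometric constants are uniform in $t$, by compactness.

\head{Away from the interface}
Let $O=\{|d|>\ell\}$ and $I=\int_O|u-\chi|$. We claim that
\begin{equation}\label{far}
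I\le\ell^2\cT+C_\ell\mathcal W .
\end{equation}
Suppose first that $\|u-\chi\|_1\le\gamma$, with $\gamma>0$ small. We have $\int_O|\nabla u|\le C_\ell\cT$. By the coarea formula there is $s\in(\frac14,\frac12)$ such that $F=O\cap\{|u-\chi|>s\}$ has perimeter at most $C_\ell\cT$ in $O$. Also $|F|\le4\gamma$. The relative isoperimetric inequality, in each of the finitely many components of $O$, gives $|F|\le C_\ell\gamma^{1/N}\cT$. Since $I\le|F|+2\int u(1-u)$, we obtain \eqref{far} for a suitable $\gamma=\gamma(\ell)$.

If $\|u-\chi\|_1>\gamma$, take a smooth $\varphi$ with $\|\varphi-(1-2\chi)\|_1\le\gamma/2$. Then $\int(u-\chi)\varphi\ge\gamma/2$. So $\mathcal W$ is bounded below in terms of $\ell$, and \eqref{far} is trivial.

\head{The height function}
Near $\Gamma$ we use the coordinates $x=x'-sn(x')$, with $x'\in\Gamma$ and $s=d(x)$. Set
$$
w(x')=\int_{-\ell}^\ell(u-\chi)\,ds,\qquad \tau(x')=\int_{-\ell}^\ell\big(|\nabla u|-\xi\cdot\nabla u\big)ds .
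$$
Then $|w|\le\ell$ and $\int_\Gamma\tau\le C\cT$. Since $\xi\cdot\nabla u\le(\partial_su)_+$, almost every normal segment satisfies
$$
\int_{-\ell}^\ell(\partial_su)_-\,ds\le\tau,\qquad \int_{-\ell}^\ell|\nabla u|\,ds\le\tau+\int_{-\ell}^\ell(\partial_su)_+\,ds\le1+2\tau .
$$
In particular $u(s)\le u(s')+\tau$ for $s<s'$. Expanding the square of $w=\int_{-\ell}^\ell u\,ds-\ell$, we find
\begin{equation}\label{slice}
\begin{split}
\int_{-\ell}^\ell|u-\chi||s|\,ds-\frac{w^2}2&=\iint_{-\ell<s<s'<\ell}u(s)\big(1-u(s')\big)\,ds\,ds'\\
&\le2\ell^2\tau+2\ell\int_{-\ell}^\ell u(1-u)\,ds .
\end{split}
\end{equation}
Moreover $|\nabla^\tau u|^2\le2|\nabla u|(|\nabla u|-\xi\cdot\nabla u)$. Hence $w\in W^{1,1}(\Gamma)$ satisfies
\begin{equation}\label{gradw}
|\nabla_\Gamma w|\le C\int_{-\ell}^\ell|\nabla^\tau u|\,ds\le C(\sqrt\tau+\tau).
\end{equation}

\head{High and low frequencies}
Let $P_s$ be the heat semigroup of $\Gamma$, and $\tilde w=P_{\ell^2}w$. Then $w-\tilde w=-\dv_\Gamma Y$ with $Y=\int_0^{\ell^2}\nabla_\Gamma P_sw\,ds$. The standard gradient bound for $P_s$ gives $\|Y\|_{L^q(\Gamma)}\le C\ell\|w\|_{L^q(\Gamma)}$ for $q=2,\infty$. By \eqref{gradw},
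$$
\int_\Gamma w(w-\tilde w)\le C\ell\sqrt\cT\,\|w\|_{L^2(\Gamma)}+C\ell^2\cT .
$$
On the other hand, $\int_\Gamma w\tilde w=\int_{\{|d|<\ell\}}(u-\chi)\varphi$. Here $\varphi$ is $\tilde w(x')$ divided by the Jacobian of the coordinates and multiplied by a fixed cutoff, equal to one on $\{|d|\le\ell_0/2\}$. We have $|\varphi|\le C$ and $\|\varphi\|_{H^{N+2}}\le C_\ell\|w\|_{L^2(\Gamma)}$. Therefore
$$
\int_\Gamma w\tilde w\le C_\ell\|u-\chi\|_*\|w\|_{L^2(\Gamma)}+CI .
$$
Adding these inequalities and using \eqref{far}, we get $\int_\Gamma w^2\le C\ell^2\cT+C_\ell\mathcal W$. Now \eqref{slice} and \eqref{far} give the same bound for $\int|u-\chi||d|$. Since $C$ does not depend on $\ell$, the lemma follows.\qed

\section{Equipartition of energy}\label{sec:equi}

We prove Lemma~\ref{le:equi} at a fixed $\delta$-close time. A nonlinear test function reduces it to a bound for the residual of the profile equation. We then control this residual by means of Darcy's law.

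\subsection{Reduction to the residual}

\noindent\textsc{A Hardy type inequality. }
Suppose that $Z\in W^{1,1}(\T)$ and $\nabla Z=M\nabla\phi+F$, with $M\in L^2$. Multiply by $\xi$, integrate, and use $\xi\cdot\nabla\phi=(\omega+y)/\e$. Since $\frac1\e\int y^2\le C\delta$, we get
\begin{equation}\label{hardy}
\frac1\e\int M\omega\le C\int\big(|Z|+|F|\big)+C\Big(\frac\delta\e\int M^2\Big)^{1/2}.
\end{equation}
As a first application take $M=\omega_\delta:=\min(\omega,\delta)$ and $Z=\int_0^\phi\omega_\delta$, so that $0\le Z\le\delta$. This yields
\begin{equation}\label{tail}
\frac1\e\int\omega_\delta^2\le C\delta .
\end{equation}

\head{The residual}
For \eqref{A}, let $\vr_*=\vr_*(\phi)$ be the minimizer in the definition of $g$:
$$
\vr_*=\Big(\frac{(\phi-a)_+}{1-a}\Big)^{1/(m-1)}\quad(m<\infty),\qquad \vr_*=\one_{\{\phi>a\}}\quad(m=\infty).
$$
Then $g'=\phi-\vr_*$. On $\{0<\phi<1\}$ we thus have
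\begin{equation}\label{res}
\omega\omega'-\e^2\Delta\phi=R,\qquad R=\begin{cases}\vr-\vr_*&\text{for \eqref{A},}\\ \e p&\text{for \eqref{CH}.}\end{cases}
\end{equation}
For $m=\infty$ we use the left derivative at the corner $\phi=a$. We put $\omega'=0$ on $\{\phi\ge1\}$. In the next two subsections we show that
\begin{equation}\label{resb}
\frac1\e\int_{\{\phi\ge\delta\}}\omega\,|\phi-a|\,|R|\le C\Big(\delta+\frac{\e^2}\delta\cD\Big).
\end{equation}
Note that $\e\int\vr|v|$ is bounded by the right hand side of \eqref{resb}, thanks to \eqref{close}.

\head{The test function}
For $0\le\phi\le1$ define
$$
z(\phi)=\min\Big(1,\Big(\frac\phi\delta-1\Big)_+\Big)\int_a^\phi\frac{ds}{\omega(s)+\delta},\qquad \zeta=z\omega ,
$$
and let $\zeta=0$ for $\phi\ge1$. The function $z$ is a truncated inverse of the optimal profile. By \eqref{g}, $c_0\phi(1-\phi)\le\omega\le\phi$ on $[0,1]$, and $a$ stays away from $0$ and $1$. Considering separately $\phi\le2\delta$ and $\phi>2\delta$, we find
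\begin{equation}\label{z}
|z|\le CL|\phi-a|,\qquad |\zeta'|\le CL,\qquad |z'\omega^2-\omega|\le CL\,\omega_\delta .
\end{equation}
Substituting $\e\nabla\phi=r+\omega\xi$ and using $\zeta'\omega-\zeta\omega'=z'\omega^2$, we obtain the identity
\begin{equation}\label{ident}
z'\omega^2\,\xi\cdot r=\big[\e^2\zeta'|\nabla\phi|^2+\zeta\omega\omega'\big]-\e\,\xi\cdot\nabla(\zeta\omega)-\zeta'|r|^2-\zeta\omega\omega'(1-|\xi|^2).
\end{equation}

Let $\|\alpha\|_{C^1}\le1$. We multiply \eqref{ident} by $\alpha/\e$ and integrate. By \eqref{mu} and \eqref{z}, the last two terms contribute at most $CL\delta$ in absolute value. After an integration by parts, the second term contributes at most $CL\int\omega^2\le CL\e$. For the bracket we test \eqref{res} with $\alpha\zeta(\phi)$:
$$
\frac1\e\int\alpha\big[\e^2\zeta'|\nabla\phi|^2+\zeta\omega\omega'\big]=\frac1\e\int\alpha\zeta R-\e\int\zeta\,\nabla\alpha\cdot\nabla\phi .
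$$
The last term is at most $CL\e E$, and the preceding one is controlled by \eqref{z} and \eqref{resb}. Since $L\e^2/\delta\le\e$, we conclude that
$$
\Big|\frac1\e\int\alpha\,z'\omega^2\,\xi\cdot r\Big|\le C(\delta L+\e\cD).
$$
By \eqref{z} and \eqref{tail}, replacing $z'\omega^2$ with $\omega$ costs at most $\frac{CL}\e\int\omega_\delta|r|\le CL\delta$. By \eqref{mu}, replacing $\omega\,\xi\cdot r$ with $\omega y$ costs at most $2\delta$. So Lemma~\ref{le:equi} follows from \eqref{resb}.

\subsection{The residual for nonlocal adhesion}

Put $s=\phi-a$ and
$$
B=U-g=f(\vr)-f(\vr_*)-s(\vr-\vr_*),\qquad 0\le B\le C\e\mu .
$$
If $m=\infty$, then $|s||R|=B$ and \eqref{resb} is immediate. Let $m<\infty$. Where $s\le0$ we still have $|s||R|\le B$. To treat $s>0$, set
$$
Y=|f(\vr)-f(\vr_*)|,\qquad S=\min(Y,1),\qquad Z=\min(s_+,1)\,S .
$$

Consider the set $\{0<s<1\}$, and write $f=f(\vr)$, $f_*=f(\vr_*)$. There $\vr_*\le2$ and $f_*=s\vr_*/m\le1$. Since $1/m\le1/2$,
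$$
s(\vr-\vr_*)=mf_*\big((f/f_*)^{1/m}-1\big)\le2f_*\big((f/f_*)^{1/2}-1\big).
$$
Hence $B\ge(\sqrt f-\sqrt{f_*})^2$ and $Y\le B+2\sqrt B$. It follows that
\begin{equation}\label{SB}
S\le C\sqrt B,\qquad s|R|\le B+Y\le CB+S\qquad\text{on }\{0<s<1\}.
\end{equation}

We have $(m-1)\nabla f(\vr_*)=\vr_*\nabla\phi$ and $\Pi=(m-1)f(\vr)$. Darcy's law therefore reads
$$
(m-1)\nabla\big(f(\vr)-f(\vr_*)\big)=R\,\nabla\phi-\e\vr v .
$$
The difference $f(\vr)-f(\vr_*)$ has the sign of $R$. Thus $\nabla Z=M\nabla\phi+F$, with $|F|\le\e\vr|v|$ and
$$
M=S\,\one_{\{0<s<1\}}+\frac{\min(s_+,1)|R|}{m-1}\one_{\{Y<1\}} .
$$

We check that $M^2+Z^2\le C\e\mu$. On $\{0<s<1\}$ the function $M$ is bounded, because $Y<1$ implies $\vr\le C$. By \eqref{SB} it is also at most $C(B+\sqrt B)$. So $M+Z\le C\sqrt B$ there. On $\{s\ge1\}$ we have $\omega=0$ and $\e\mu\ge U\ge c_0(\phi^2+\vr^2)$, while $M+Z\le C(\phi+\vr)$.

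Now \eqref{hardy} gives $\frac1\e\int M\omega\le C(\delta+\e\int\vr|v|)$. Since $\omega|s||R|\le CB+\omega M$ everywhere, \eqref{resb} follows.

\subsection{The residual for the Cahn--Hilliard law}

Here $\phi=\vr$, and $p\in L^2$ contains second derivatives, so we first truncate it. Let $\kappa=\kappa(\vr)$ be the piecewise linear cutoff which equals $1$ on $[\delta,2]$ and $0$ outside $[\delta/2,3]$. Set
$$
\Theta_0=\sgn(p)\min(\e|p|,\vr),\qquad \Theta=\kappa\Theta_0,\qquad J=\int p\Theta\ge0 .
$$
By Darcy's law $\vr p\in W^{1,1}$. Multiplying by $\kappa/\vr$, we obtain $\nabla(\kappa p)=\kappa'p\nabla\vr-\kappa v$. Hence $\Theta\in H^1$ and
$$
\nabla\Theta=M_0\nabla\vr+F_0,\qquad M_0=\kappa'\Theta_0+\kappa\sgn(p)\one_{\{\e|p|\ge\vr\}},\qquad |F_0|\le\e\kappa|v| .
$$
We have $|M_0|\le C$ and
\begin{equation}\label{M0}
\Theta^2+\vr^2M_0^2\le C\big(\e p\Theta+\omega_\delta^2+\e\mu\big).
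\end{equation}
Indeed, $\Theta^2\le\e p\Theta$, and $\kappa\vr=|\Theta|$ where $\e|p|\ge\vr$. Also $|\vr\kappa'\Theta_0|\le C\vr$, with $\vr\le2\omega_\delta$ on $[\delta/2,\delta]$ and $\vr^2\le C\e\mu$ on $[2,3]$. By \eqref{tail}, the integral of the right hand side of \eqref{M0} is at most $C\e(J+\delta)$.

Test \eqref{CH} with $\Theta$, write $\e\nabla\vr=r+\omega\xi$, and integrate the term $\omega\xi\cdot\nabla\Theta$ by parts. This gives
$$
J=\frac1\e\int M_0\,r\cdot(r+\omega\xi)+\int r\cdot F_0+\frac1\e\int\Theta\big(W'-\omega\omega'-\omega'y\big)-\int\Theta\,\omega\dv\xi .
$$
The function $W'-\omega\omega'$ vanishes for $\vr<1$, and is bounded by $C\sqrt{\e\mu}$ for $1\le\vr\le3$. Moreover $\omega\le\vr$ and $|r||F_0|\le|r|^2/\e+2\e^3\vr|v|^2/\delta$. Using \eqref{M0} and the Cauchy--Schwarz inequality, we get
$$
J\le C\delta+C\sqrt{\delta(J+\delta)}+C\frac{\e^3}\delta(1+\cD),\qquad\text{so}\qquad J\le C\Big(\delta+\frac{\e^2}\delta\cD\Big).
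$$

Next apply \eqref{hardy} to $Z=\vr|\Theta|$. Here $M=|\Theta|+\vr M_0\sgn(p)$ and $|F|\le\e\vr|v|$. Where $\omega>0$ we have $\kappa'\ge0$, and so $M\ge|\Theta|$. By \eqref{M0},
$$
\frac1\e\int\omega|\Theta|\le C\Big(J+\delta+\e\int\vr|v|\Big).
$$
Finally, $\omega|p|\le\omega|\Theta|/\e+p\Theta$ on $\{\vr\ge\delta\}$, as one sees by distinguishing $\e|p|<\vr$ from $\e|p|\ge\vr$. This proves \eqref{resb} and completes the proof of Lemma~\ref{le:equi}.\qed

\section{The pressure outside the tumor}\label{sec:out}

We prove Lemma~\ref{le:out}. The force balance determines $\vr p$ only up to a constant. We identify this constant by using that the exterior of $\Omega(t)$ is almost empty.

Let $\|h\|_{C^{1,1}}\le1$ and $\pi=\vr p$. By \eqref{close}, $\int_{\Omega^c}\vr|d|\le\cB+C\|\vr-u\|_1\le C\delta$. With \eqref{mu2} this gives
\begin{equation}\label{ext}
\int d^2e+\int_{\Omega^c}\vr(1+|v|)|d|\le CK,\qquad K:=\delta+\sqrt{\delta\cD}.
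\end{equation}
Since $|h|\le Cd^2$, the term $\int\vr\bar ph$ is bounded by $CK$. It remains to show that $|\int\pi h|\le CK$.

\head{Near the interface}
On $\{|d|<\ell_0\}$ solve the equation $\partial_s\beta+\beta\Delta d=h$ along normal lines, where $s=d$, with $\beta=0$ in $\Omega$. Then $\dv(\beta\nabla d)=h$. From $|h|\le Cd^2$ and $|\nabla h|\le C|d|$ we get $|\beta|+|\nabla\beta|\le Cd^2$. Let $b$ be $\beta\nabla d$ multiplied by a smooth cutoff which equals one on $\{|d|\le\ell_0/2\}$. By \eqref{force} and \eqref{ext},
$$
\Big|\int\pi\dv b\Big|\le C\int d^2e+\int\vr|v||b|\le CK .
$$
The function $h-\dv b$ is Lipschitz and supported in $\{d\le-\ell_0/2\}$. By a partition of unity, it is enough to treat a function $h$ with Lipschitz norm at most one, supported in a ball $B_\ell$, where $\ell=\ell_0/16$ and $B_{4\ell}\subset\{d\le-\ell_0/4\}$.

\head{Reduction to a constant}
View $B_{4\ell}$ as a ball in $\mathbb R^N$, and let $\mathcal N$ be the fundamental solution of the Laplacian. By \eqref{ext}, the fields $\mathbf S'=\mathbf S\one_{B_{4\ell}}$ and $j=\vr v\one_{B_{4\ell}}$ have $L^1$ norm at most $CK$. Define the distribution
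$$
\pi_1=\dv\dv(\mathcal N*\mathbf S')-\dv(\mathcal N*j).
$$
By Schauder's estimate, $|\langle\pi_1,\varphi\rangle|\le CK\|\varphi\|_{C^{0,1}}$ for $\varphi$ supported in $B_{4\ell}$. By \eqref{force}, $\pi-\pi_1$ is harmonic in $B_{4\ell}$, and its gradient has norm at most $CK$ in the dual of $C^2_c(B_{4\ell})$. The mean value property then bounds this gradient by $CK$ pointwise in $B_{2\ell}$. So there is a constant $\pi_0$ such that
$$
|\pi-\pi_1-\pi_0|\le CK\ \text{ in }B_{2\ell},\qquad\text{and hence}\qquad\Big|\int\pi h\Big|\le C(K+|\pi_0|).
$$

Let $\psi_\tau$ be a standard mollifier, $0<\tau<\ell$. The weak type $(1,1)$ inequality of Calder\'on and Zygmund bounds $\pi_1*\psi_\tau$ in $L^{1,\infty}(B_\ell)$ by $CK$, uniformly in $\tau$. Therefore $|\pi*\psi_\tau-\pi_0|\le CK$ on three quarters of $B_\ell$. The bound $|\pi_0|\le CK$ will follow once we find one value of $\tau$ for which
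\begin{equation}\label{half}
|\pi*\psi_\tau|\le CK\qquad\text{on at least half of }B_\ell .
\end{equation}

\head{Identification of the constant}
Recall that $\int_{B_{4\ell}}\vr\le C\delta_0$ and $\int_{B_{4\ell}}e\le CK$, with $\delta_0$ small.

For \eqref{A}, on the set $\{\vr\le1/2\}$ we have $\e|\pi|\le C\vr(1+\phi)\le CU$, by \eqref{W}. Thus $|\pi|\le Ce$ there. By Chebyshev's inequality, $|\pi|\le CK$ on three quarters of $B_\ell$. Since $\pi*\psi_\tau\to\pi$ in measure, \eqref{half} holds for small $\tau$.

For \eqref{CH} we take $\tau=\e$. We have $\pi=\vr W'/\e+\e|\nabla\vr|^2-\frac\e2\Delta\vr^2$ and $|\vr W'|\le C(W+\vr^2)$. Denoting by $\langle\cdot\rangle_x$ the mean over $B_\e(x)$, we deduce
$$
|\pi*\psi_\e|(x)\le C\langle e+\vr^2/\e\rangle_x .
$$
If $\langle\vr\rangle_x\le1/4$, then $\vr\le1/2$ on half of $B_\e(x)$, and $\vr^2\le8W$ on that half. Poincar\'e's inequality then gives $\langle\vr^2\rangle_x\le C\langle\e^2|\nabla\vr|^2+W\rangle_x\le C\e\langle e\rangle_x$. By Chebyshev's inequality, both $\langle\vr\rangle_x\le1/4$ and $\langle e\rangle_x\le CK$ hold on half of $B_\ell$. This is \eqref{half}.\qed

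\section{Model with nutrients}\label{sec:nut}

We now couple the growth to a nutrient $c$:
\begin{equation}\label{nut}
\begin{cases}
\partial_t\vr+\dv(\vr v)=\vr\,\Phi(p,c),\qquad v=-\nabla p,\\[2pt]
\partial_tc-\Delta c=-\hat\vr\,\Psi(p,c)+r_B(c_B-c),
\end{cases}
\end{equation}
where $r_B,c_B\ge0$ are constants. The functions $\Phi$ and $\Psi$ are smooth and bounded with all their derivatives, and for some $C_\Psi>0$
\begin{equation}\label{struct}
|\partial_p\Psi|^2\le-C_\Psi\,\partial_p\Phi .
\end{equation}
This includes purely nutrient-limited growth, $\Phi=\Phi(c)$ and $\Psi=\Psi(c)$. It also holds if $\partial_p\Phi<0$ and $\partial_p\Psi$ has compact support. We allow the consumption factor $\hat\vr=\vr$ for \eqref{A} with $m_0>2N$, and the saturated factor $\hat\vr=\min(\vr,1)$ in all cases.

\subsection{Main result}

The limit problem is
\begin{equation}\label{HSN}
\begin{cases}
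-\Delta\bar p=\Phi(\bar p,\bar c)\ \text{ in }\Omega(t),\qquad \bar p=\sigma H,\quad V=-\partial_n\bar p\ \text{ on }\Gamma(t),\\[2pt]
\partial_t\bar c-\Delta\bar c=-\chi\,\Psi(\bar p,\bar c)+r_B(c_B-\bar c)\ \text{ in }\T .
\end{cases}
\end{equation}
We call a solution smooth if $(\Omega,\bar p)$ is as before and $\sup_t\|\bar c(t)\|_{C^{1,1}}<\infty$. Weak solutions of \eqref{nut} are defined by (i)--(iii), with $\Phi(p,c)$ in place of $\Phi(p)$, and by Duhamel's formula for $c$.

\begin{theorem}\label{th:nut}
Let $(\Omega,\bar p,\bar c)$ be a smooth solution of \eqref{HSN} on $[0,T]$. There are $C,\theta,\eta_0>0$, independent of $\e$ and $m$, such that every weak solution of \eqref{nut} with $c(0)=\bar c(0)$ and $\eta\le\eta_0$ satisfies \eqref{main}, \eqref{mainp} and
$$
\sup_{0\le t\le T}\|c(t)-\bar c(t)\|_{H^{1/2}}\le C\eta^\theta .
$$
\end{theorem}

\subsection{Estimates}

Lemmas~\ref{le:coer}--\ref{le:out} and the relations \eqref{lin}, \eqref{cancel}, \eqref{press} do not involve the growth term, so they remain valid. We repeat Subsection~\ref{sec:proof} with
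$$
w=c-\bar c,\qquad \cG=-\int\vr(p-\bar p)\big(\Phi(p,c)-\Phi(\bar p,c)\big).
$$
For a small constant $\lambda>0$, we add $\lambda\|w\|_{H^{1/2}}^2$ to $\cH$ and its derivative to $\cQ$. This is legitimate because $w\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$. Define $\delta(t)$ as before. Almost every time with $\delta=\delta(t)\le\delta_0$ is $\delta$-close and satisfies $\lambda\|w\|^2_{H^{1/2}}\le\delta$. It suffices to prove $\cQ\le C\delta L$ at these times.

\head{A bound in $H^{-1/2}$}
If $|F|\le|u-\chi|$, then
\begin{equation}\label{Hhalf}
\|F\|_{H^{-1/2}}^2\le C\delta L .
\end{equation}
To see this, use the normal coordinates of Section~\ref{sec:coer} on $\{|s|<\ell_0\}$. Since $|F|\le1$, we have $(\int|F|ds)^2\le4\int|F||s|ds$ on each segment. For $\varphi\in H^1$, the fundamental theorem of calculus gives $\int_\Gamma\sup_s\varphi^2\le C\|\varphi\|_2\|\varphi\|_{H^1}$. On $\{|d|\ge\ell_0\}$ the integral of $F^2$ is at most $C\delta$. Altogether,
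$$
\Big|\int F\varphi\Big|\le C\sqrt\delta\,\|\varphi\|_2^{1/2}\|\varphi\|_{H^1}^{1/2}.
$$
Take for $\varphi$ the orthogonal projection $F_j$ of $F$ on frequencies of size $2^j$. We obtain $2^{-j}\|F_j\|_2^2\le C\min(\delta,2^{-j})$. Summing over $j\ge0$ gives \eqref{Hhalf}.

\head{The nutrient}
Let $\vr_1=\min(\vr,1)$. Since $u\le1$,
$$
\hat\vr\,\Psi(p,c)-\chi\Psi(\bar p,\bar c)=\vr_1\big(\Psi(p,c)-\Psi(\bar p,\bar c)\big)+(u-\chi)\Psi(\bar p,\bar c)+O(|\vr-u|).
$$
By \eqref{struct} and the Cauchy--Schwarz inequality,
$$
|\Psi(p,c)-\Psi(\bar p,c)|^2\le C_\Psi|p-\bar p|\,|\Phi(p,c)-\Phi(\bar p,c)| .
$$
So the first term in the decomposition has squared $L^2$ norm at most $C(\cG+\|w\|_2^2)$. The other two are bounded by \eqref{Hhalf} and \eqref{close}. The energy estimate for the heat equation gives
\begin{equation}\label{w}
\frac d{dt}\|w\|_{H^{1/2}}^2+\|w\|_{H^{3/2}}^2\le C\big(\cG+\|w\|_{H^{1/2}}^2+\delta L\big).
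\end{equation}

We also need a uniform bound for $c$. Since $\delta(\cdot)$ is nondecreasing, $E\le C$ at almost all earlier times. By \eqref{W}, $\hat\vr$ is then bounded in $L^q$ at those times, for some $q>2N$. Duhamel's formula gives $\|c(t)\|_{C^{1,\nu}}\le C$ for a fixed $\nu\in(\frac12,1-\frac Nq)$.

\head{The coupling term}
Formula \eqref{Q0} now has $\Phi(\bar p,\bar c)+\Delta\bar p$ in its last integral, to which Lemma~\ref{le:out} applies. It also has one additional term,
$$
\int\vr(p-\bar p)\gamma,\qquad \gamma=\Phi(\bar p,c)-\Phi(\bar p,\bar c)=w\int_0^1\partial_c\Phi(\bar p,\bar c+sw)\,ds .
$$
The last factor is bounded in $C^{1,\nu}$ with $\nu>1/2$, so it is a multiplier of $H^{3/2}$. Therefore
$$
\|\gamma\|_{C^{1,\nu}}\le C,\qquad \|\cL b_\gamma\|_{H^{1/2}}\le C\|w\|_{H^{3/2}},\qquad \int\vr|b_\gamma|^2\le C\big(\|w\|_2^2+\delta\big),
$$
where the last bound uses $\vr\le1+|\vr-u|$. By \eqref{press} and \eqref{Hhalf},
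\begin{equation}\label{coupl}
\Big|\int\vr(p-\bar p)\gamma\Big|\le C\big(\cR+\sqrt{\delta L}\,\|w\|_{H^{3/2}}+\sqrt\cD\,\|w\|_2\big).
\end{equation}

\head{Conclusion}
The right hand side of \eqref{weak} acquires the term $C\|w\|_2$. Fix $\lambda$ so that $\lambda C\le1/2$, with $C$ the constant in \eqref{w}. Combining \eqref{w} and \eqref{coupl} with the estimates of Subsection~\ref{sec:proof}, we get
$$
\cQ\le-\tfrac12\cD-\tfrac12\cG-\lambda\|w\|_{H^{3/2}}^2+C\big(\cR+\sqrt{\delta\cG}+\sqrt{\delta L}\,\|w\|_{H^{3/2}}\big)\le C\delta L .
$$
The rest of the argument is unchanged, and Theorem~\ref{th:nut} follows.\qed

\section*{Appendix: Admissible data and an example}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Well-prepared data}\label{app:data}

Let $q'=\omega(q)$ with $q(0)=1/2$. By \eqref{g}, $q$ tends to $0$ and $1$ at $\mp\infty$ exponentially, uniformly in $m$. Put $\tilde\phi=q(d(\cdot,0)/\e)$. Take $\vr^0=\tilde\phi$ for \eqref{CH} and $\vr^0=\vr_*(\tilde\phi)$ for \eqref{A}. In the second case, the potential $\phi$ associated with $\vr^0$ minimizes $\int e$ at fixed density, so $\tilde\phi$ is a competitor. In both cases the coarea formula gives
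$$
E(\vr^0)\le\frac1\e\int\omega(\tilde\phi)^2\le\sigma_*|\Gamma(0)|+C\e,\qquad \|\vr^0-\chi(0)\|_1\le C\e .
$$
Thus $\eta\le C\e_*$.

For $m=\infty$ this construction gives $\vr^0=\chi(0)$. The energy of a patch does not depend on $m$, because $W(0)=W(1)=0$. Hence $E(\chi(0))\le\frac14|\Gamma(0)|+C\e$ for every $m$. Finally, $2g=\phi^2-\vr_*^m$ converges to $\min(\phi,1-\phi)^2$ on $[0,1]$ as $m\to\infty$, so $\sigma_*\to1/4$. This proves Corollary~\ref{cor}.

\subsection{Solutions at fixed $\e$}

Our theorems apply to any weak solution, however it is constructed. For \eqref{A} with $m<\infty$, existence follows the usual argument for Keller--Segel systems with dominant diffusion \cite{Ko}, which we recall briefly. For smooth positive data, the inequality $-\e^2\Delta\phi\le\vr$ gives, for $q>1$,
$$
\frac d{dt}\int\vr^q+c_{\e,m,q}\int|\nabla\vr^{(q+m-1)/2}|^2\le C_{\e,m,q}\int(1+\vr^{q+1}).
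$$
Since $m>2$ and the mass is bounded, all $L^q$ norms remain bounded. So does $\nabla\phi$, and Moser iteration bounds $\vr$. The minimum principle keeps $\vr$ positive, so the solution is global and classical, and \eqref{EI} is an equality. Bounded data are reached by approximation. For \eqref{CH}, and for $m=\infty$, solutions with $\Phi=0$ are constructed by minimizing movements in \cite{KMW,KL,LMS}, in the domains considered there. We do not address existence with growth in these two cases.

\subsection{A critical size for spheroids}

Suppose that $\Phi'<0$ and $\Phi(p_M)=0$ for some $p_M>0$. Let $\Omega(t)$ be a ball of radius $R(t)$ in a large torus. Its boundary pressure is $\sigma(N-1)/R$. By the maximum principle, $\bar p-p_M$ has the same sign throughout the ball as on its boundary. Since $\frac d{dt}|\Omega|=\int_\Omega\Phi(\bar p)$, the spheroid grows if $R>\sigma(N-1)/p_M$ and shrinks if $R<\sigma(N-1)/p_M$. Without adhesion, every spheroid grows \cite{PQV}. By Corollary~\ref{cor}, the density model \eqref{model}, \eqref{A} thus has the critical radius $(N-1)/(4p_M)$ in the limit $\e\to0$, $m\to\infty$.

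\end{document}
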